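\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Da}{\partial_t^\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\oH}{\mathring{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\einf}{ess\,inf}
\newenvironment{proof}{\noindent{\em Proof:}}{\hfill$\square$\par\medskip}
\begin{document}
\begin{center}
{\bf\Large A short proof of the weak Harnack inequality for time
fractional diffusion equations with measurable coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7em}
\begin{abstract}
We give a short, self-contained proof of Zacher's weak Harnack
inequality for divergence form diffusion equations of time order
$\alpha\in(0,1)$ with bounded measurable coefficients. It covers the
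whole optimal range of exponents. We apply one reverse H\"older
inequality, with fixed exponents, to the truncations of a
supersolution. This reduces the theorem to a positivity statement,
which follows quickly once the memory of the equation is treated as a
source term. Moser iterations, the Bombieri--Giusti lemma, $BMO$ and
covering arguments are not needed.
\end{abstract}
\begin{center}
{\bf AMS subject classification:} 35R09, 35R11, 45K05
\end{center}

\noindent{\bf Keywords:} weak Harnack inequality, fractional
derivative, subdiffusion, truncation, reverse H\"older inequality

\section{Introduction and main result}
Fix $\alpha\in(0,1)$, $T>0$ and a bounded domain $\Omega\subset\R^N$.
The subject of this paper is the equation
\begin{equation}\label{eq}
\Da(u-u_0)-\dv\big(A(t,x)Du\big)=0\quad\mbox{in }
\Omega_T=(0,T)\times\Omega .
\end{equation}
We write $D$ for the gradient in $x$ and
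$\Da v=\partial_t(g_{1-\alpha}*v)$ for the Riemann--Liouville
derivative, with
\[
g_\beta(t)=\frac{t^{\beta-1}}{\Gamma(\beta)},\qquad
(g*v)(t)=\int_0^t g(t-s)v(s)\,ds .
\]
Equations of this kind describe subdiffusion, see \cite{MK}. The
hypotheses on the data are as follows.
\begin{itemize}
\item[{\bf (H1)}] $A=(a_{ij}):\Omega_T\to\R^{N\times N}$ is measurable
and $\sum_{i,j}|a_{ij}|^2\le\Lambda^2$ a.e.
\item[{\bf (H2)}] For some $\nu>0$ we have $(A\xi|\xi)\ge\nu|\xi|^2$
a.e., for every $\xi\in\R^N$.
\item[{\bf (H3)}] $u_0\in L_2(\Omega)$.
\end{itemize}
As in \cite{Z}, let $Z_\alpha$ consist of those
$u\in L_{\frac{2}{1-\alpha},w}((0,T);L_2(\Omega))\cap
L_2((0,T);H^1_2(\Omega))$ for which $g_{1-\alpha}*u$ lies in
$C([0,T];L_2(\Omega))$ and vanishes at $t=0$; the index $w$ indicates
a weak Lebesgue space. A {\em weak supersolution} of (\ref{eq}) in
$\Omega_T$ is a function $u\in Z_\alpha$ such that
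\begin{equation}\label{weak}
\int_0^T\!\!\int_\Omega\Big(-\varphi_t\,[g_{1-\alpha}*(u-u_0)]
+(ADu|D\varphi)\Big)\,dx\,dt\ge0
\end{equation}
whenever $0\le\varphi\in H^1_2((0,T);L_2(\Omega))\cap
L_2((0,T);\oH^1_2(\Omega))$ and $\varphi|_{t=T}=0$. Here
$\oH^1_2(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in
$H^1_2(\Omega)$.

Denote Lebesgue measure by $|\cdot|$ and open balls by $B(x,r)$, and set
\begin{align*}
Q_-&=(t_0,\,t_0+\delta\tau r^{2/\alpha})\times B(x_0,\delta r),\\
Q_+&=(t_0+(2-\delta)\tau r^{2/\alpha},\,t_0+2\tau r^{2/\alpha})
\times B(x_0,\delta r).
\end{align*}

\begin{theorem}[Zacher \cite{Z}]\label{main}
Assume (H1)--(H3), and let $\delta\in(0,1)$, $\eta>1$, $\tau>0$ and
\[
0<p<\tilde\kappa:=\frac{2+N\alpha}{2+N\alpha-2\alpha}.
\]
There is a constant $C=C(\nu,\Lambda,\delta,\tau,\eta,\alpha,N,p)$ with
the following property. Suppose that $t_0\ge0$, $r>0$,
$t_0+2\tau r^{2/\alpha}\le T$, $B(x_0,\eta r)\subset\Omega$, and that
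$u_0\ge0$ in $B(x_0,\eta r)$. Then every weak supersolution $u\ge0$ of
(\ref{eq}) in $(0,t_0+2\tau r^{2/\alpha})\times B(x_0,\eta r)$
satisfies
\begin{equation}\label{WH}
\Big(\frac1{|Q_-|}\int_{Q_-}u^p\,dx\,dt\Big)^{1/p}\le C\einf_{Q_+}u .
\end{equation}
\end{theorem}

The range of $p$ cannot be enlarged \cite[Section 4]{Z}. The theorem
implies the strong maximum principle, continuity at $t=0$ and a
Liouville theorem \cite[Section 5]{Z}. H\"older continuity of
solutions was obtained in \cite{ZH}. The full Harnack inequality is
false for $N\ge2$ \cite{DKSZ} and true for $N=1$ \cite{RZ}.

The proof in \cite{Z} follows Moser's scheme \cite{M71}. It consists
of two Moser iterations, two weak $L_1$ estimates for $\log u$ about a
common constant, and two applications of the lemma of Bombieri and
Giusti \cite{BG}. It also needs Yosida approximations of $\Da$,
commutator formulas for time cut-offs, a weighted Poincar\'e
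inequality and a lower bound for a Mittag-Leffler resolvent kernel.
The extensions to more general kernels in \cite{KRZ1,KRZ2} are built
on the same scheme, and we are not aware of an earlier proof of
Theorem \ref{main} of a different kind.

The present proof uses none of these tools. After scaling, we show
that a supersolution $u\ge0$ obeys the following alternative on a box
$U_1\supset Q_-$.
\begin{itemize}
\item[(a)] If $\int_{U_1}\min\{u,1\}$ is small, then
$\|u\|_{L_p(Q_-)}\le C$.
\item[(b)] Otherwise $u\ge c>0$ on $Q_+$.
\end{itemize}
The theorem follows by applying this to a multiple of $u$. The main
point is (a). Since truncations of $u$ are supersolutions, one reverse
H\"older inequality bounds the mass gained when the truncation level
is doubled, and these gains are summable (Proposition \ref{small}).
Because of (a), it does not matter how $c$ in (b) depends on the
smallness threshold, so crude estimates are enough for (b). Beyond
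basic facts on distributions and Sobolev functions, we quote only the
Poincar\'e inequality on a ball and the Gagliardo--Nirenberg
inequality.

Several ingredients are adapted from earlier work, although all of
them are proved here. Inequality (\ref{conc}) is a weakened form of
the fundamental identity in \cite{Z}. Lemma \ref{gain} and Proposition
\ref{RH} streamline a single step of the Moser iterations in \cite{Z}.
The use of memory to carry positivity forward in time appears in
\cite[Section 3.3]{Z} and, closer to our (b), in the second De Giorgi
lemma of Allen, Caffarelli and Vasseur \cite{ACV}, whose equations are
also nonlocal in space; see also \cite{MXZ}. Ryszewska and Zacher
\cite{RZ} shift time before regularizing and keep the memory term, as
we do. Proposition \ref{DG} is a De Giorgi lemma. Its proof truncates
along a barrier, as in \cite{CCV,ACV}, and ends with the level set
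argument of \cite[Chapter 2]{LU}. Estimating sublevel sets through a
logarithm goes back to Moser \cite{M60}. We do not know an earlier
source for the truncation argument in Proposition \ref{small}.

Section 2 contains two lemmas on $\Da$, and Section 3 the proof of
Theorem \ref{main}.

\section{Preliminaries}
From now on $T>0$ is arbitrary and $B$ is a ball. Every function
defined for $0<t<T$, including source terms and compositions such as
$\Phi(z)$, is extended by zero to $t\le0$. Differential inequalities
are meant in the sense of distributions on $(-\infty,T)\times B$ or on
$(-\infty,T)$. In particular, test functions need not vanish at $t=0$.
We put $k=-\dot g_{1-\alpha}$, which is positive and decreasing on
$(0,\infty)$, and recall that $g_\alpha*g_{1-\alpha}=1$ there.

\subsection{A chain inequality for concave functions}
\begin{lemma}\label{chain}
Let $z\in L_2((0,T);H^1_2(B))$ take values in a closed interval
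$I\ni0$, and suppose that $\Da z-\dv J\ge f$ with $J$ and $f$ square
integrable. Let $\Phi\in C^1(I)$, $\Phi(0)\ge0$, and let $\Phi'$ be
nonnegative, nonincreasing, bounded and Lipschitz. Then, for all
$0\le\varphi\in C_0^\infty((-\infty,T)\times B)$,
\begin{equation}\label{chainF}
\int_0^T\!\!\int_B\Big(-\varphi_t\,[g_{1-\alpha}*\Phi(z)]
+\big(J\,\big|\,D[\varphi\Phi'(z)]\big)-f\varphi\Phi'(z)\Big)
\,dx\,dt\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
For $v\in C^1([0,T])$, integration by parts gives
\[
\Da v(t)=g_{1-\alpha}(t)v(t)+\int_0^t k(s)\big(v(t)-v(t-s)\big)\,ds .
\]
By concavity, $\Phi(y)-\Phi(\bar y)\ge\Phi'(y)(y-\bar y)$ on $I$, and
in particular $\Phi(y)\ge\Phi'(y)y$. So if $v$ takes values in $I$,
then
\begin{equation}\label{conc}
\Da\Phi(v)\ge\Phi'(v)\,\Da v\quad\mbox{on }(0,T).
\end{equation}

Choose $0\le\rho_n\in C_0^\infty((0,1/n))$ with integral one, and let
$z_n,J_n,f_n$ be the time convolutions of $z,J,f$ with $\rho_n$. This
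operation involves only earlier times and commutes with $\Da$. Hence
$\Da z_n-\dv J_n\ge f_n$. The function $z_n$ is smooth in $t$ and
takes values in $I$, and $\Da z_n=g_{1-\alpha}*\dot\rho_n*z$ is square
integrable. By density we may therefore test with
$\varphi\Phi'(z_n)\ge0$. Using (\ref{conc}) and integrating by parts
in $t$, we get (\ref{chainF}) for $z_n,J_n,f_n$.

As $n\to\infty$, the functions $J_n$, $f_n$, $\Phi(z_n)$, $\Phi'(z_n)$
converge in $L_2$ to $J$, $f$, $\Phi(z)$, $\Phi'(z)$. The gradients
$D[\Phi'(z_n)]$ are bounded in $L_2$, so they converge weakly to
$D[\Phi'(z)]$. Thus every term passes to the limit.
\end{proof}

\subsection{An embedding result}
The next lemma is the origin of the exponent $\tilde\kappa$.

\begin{lemma}\label{gain}
Let $1<\kappa<\tilde\kappa$, $c>0$, $0\le F\in L_1(0,T)$ and
$w\in L_2((0,T);\oH^1_2(B))$. Put $W(t)=\int_Bw^2\,dx$ and
$E(t)=\int_B|Dw|^2\,dx$. The following statements hold with
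$C=C(c,\kappa,\alpha,N,T)$.
\begin{itemize}
\item[(i)] If $F-\Da W\ge cE$, then
$\|w^2\|_{L_\kappa((0,T)\times B)}\le C\int_0^TF\,dt$.
\item[(ii)] If $F+\Da W\ge cE$, then for $0<a<b\le T$
\[
\|w^2\|_{L_\kappa((0,a)\times B)}
\le C\int_0^b\Big(F+\frac{W}{b-a}\Big)\,dt .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Upper signs refer to (i) and lower signs to (ii). In case (i) take
$b=T$ and any $a\in(0,T)$. Let $M$ be the integral on the right of the
asserted estimate.

The distribution $\mu=F\mp\Da W$ is nonnegative, so it is a Radon
measure carried by $[0,T)$. Take
$0\le\chi\in C_0^\infty((-\infty,b))$ with $\chi=1$ on $[0,a]$ and
$0\le-\dot\chi\le2/(b-a)$ on $[0,b)$. Then
\[
c\int_0^aE\,dt\le\mu([0,a])\le\int_0^b\chi F\,dt
\pm\int_0^b\dot\chi\,(g_{1-\alpha}*W)\,dt\le CM .
\]
Indeed, the term containing $\dot\chi$ is nonpositive in case (i), and
is at most $\frac{2}{b-a}\,g_{2-\alpha}(T)\int_0^bW\,dt$ in case (ii).
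Moreover $W=g_\alpha*\Da W=\pm g_\alpha*(F-\mu)$. Young's inequality
for the convolution of a function with a measure yields
\[
\|W\|_{L_s(0,a)}\le\|g_\alpha\|_{L_s(0,T)}
\Big(\int_0^aF\,dt+\mu([0,a])\Big)\le C_sM,
\qquad 1\le s<\frac1{1-\alpha}.
\]

Put $\beta=N(\kappa-1)/2$. The condition $\kappa<\tilde\kappa$ is
equivalent to $(1-\alpha)(\kappa-1)<\alpha(1-\beta)$. Hence $\beta<1$
and $s:=(\kappa-\beta)/(1-\beta)\in(1,\frac1{1-\alpha})$. The
Gagliardo--Nirenberg inequality \cite{N} for functions in
$\oH^1_2(B)$ states that
$\int_B|w|^{2\kappa}dx\le C(N,\kappa)E^\beta W^{\kappa-\beta}$. By
H\"older's inequality in time,
\[
\int_0^a\!\!\int_B|w|^{2\kappa}\,dx\,dt
\le C\|E\|_{L_1(0,a)}^\beta\|W\|_{L_s(0,a)}^{\kappa-\beta}
\le CM^\kappa .
\]
This proves (ii), and (i) follows on letting $a\to T$.
\end{proof}

\section{Proof of the main result}
Fix $\kappa$ with $\max\{1,p\}<\kappa<\tilde\kappa$, say the midpoint,
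and put $q=p/\kappa\in(0,1)$. In this section, positive constants
$c,C,C_1,\ldots$ depend only on the parameters
$\nu,\Lambda,\delta,\tau,\eta,\alpha,N,p$. We write
\[
B_\sigma=B(0,\sigma),\quad B=B_\eta,\quad
U_\sigma=(0,\sigma\tau)\times B_\sigma,\quad
V=((1-\delta)\tau,\tau)\times B_\delta .
\]

\subsection{Truncations, time shifts, and the energy inequality}
For $0\le f\in L_2(B)$, let $S_f(T)$ be the set of nonnegative
$u\in L_2((0,T);H^1_2(B))$ such that
\[
\Da u-\dv(ADu)\ge f
\]
for some $A$ satisfying (H1) and (H2) on $(0,T)\times B$. Clearly
$S_f(T)\subset S_0(T)$. The classes $S_0$ are stable under
multiplication by positive constants and under decreasing $T$.

\begin{lemma}\label{ops}
Let $u\in S_0(T)$.
\begin{itemize}
\item[(i)] For every $\ell>0$ we have $\min\{u,\ell\}\in S_0(T)$.
\item[(ii)] For $0<t_1<T$, the function $\tilde u(t,x)=u(t_1+t,x)$,
$0<t<T-t_1$, belongs to $S_f(T-t_1)$, where
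$f(x)=k(T)\int_0^{t_1}u(s,x)\,ds$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Define $\Phi_n$ by $\Phi_n(0)=0$ and
$\Phi_n'(y)=\min\{1,n(\ell-y)_+\}$, and apply Lemma \ref{chain} with
$z=u$, $J=ADu$, $f=0$. The term $\varphi\,(ADu|D[\Phi_n'(u)])$ is
nonpositive and can be omitted from (\ref{chainF}). Now let
$n\to\infty$, noting that $\Phi_n(u)\to\min\{u,\ell\}$ and
$\Phi_n'(u)Du\to D\min\{u,\ell\}$ in $L_2$.

(ii) Let $u_1=u\,1_{\{t>t_1\}}$. For $t_1<t<T$,
\[
\Da(u-u_1)(t,x)=-\int_0^{t_1}k(t-s)u(s,x)\,ds\le-f(x).
\]
Thus $\Da u_1-\dv(ADu_1)\ge f$ on the open set $(t_1,T)\times B$. Test
this with $\chi_n(t)\varphi$, where
$0\le\varphi\in C_0^\infty((-\infty,T)\times B)$ and $\chi_n$ is smooth
and nondecreasing, equal to $0$ for $t\le t_1+1/n$ and to $1$ for
$t\ge t_1+2/n$. The term $-\dot\chi_n\varphi\,(g_{1-\alpha}*u_1)$ is
nonpositive and can be omitted. Letting $n\to\infty$ and translating
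time gives the claim.
\end{proof}

Next let $u\in S_f(T)$ and $\psi\in C_0^\infty(B)$. Let
$0\le\Phi\in C^2([0,\infty))$ satisfy $\Phi'>0>\Phi''$, with $\Phi''$
bounded and $\Phi'(u)^2/|\Phi''(u)|$ integrable. By (H1), (H2) and
Young's inequality,
\[
\big(ADu\,\big|\,D[\psi^2\Phi'(u)]\big)\le
-\frac\nu2\,\psi^2|\Phi''(u)||Du|^2
+\frac{2\Lambda^2}{\nu}\,|D\psi|^2\frac{\Phi'(u)^2}{|\Phi''(u)|}.
\]
Taking $\varphi=\chi(t)\psi(x)^2$ in Lemma \ref{chain}, with an
arbitrary test function $\chi\ge0$, we obtain the energy inequality
\begin{multline}\label{energy}
\Da\int_B\psi^2\Phi(u)\,dx+\frac{2\Lambda^2}{\nu}
\int_B|D\psi|^2\frac{\Phi'(u)^2}{|\Phi''(u)|}\,dx\\
\ge\int_B\psi^2\Big(\frac\nu2\,|\Phi''(u)||Du|^2+f\Phi'(u)\Big)\,dx .
\end{multline}

\subsection{Mean value inequalities}
\begin{prop}\label{RH}
If $u\in S_0(\tau)$ and $0<\sigma'<\sigma\le1$, then
\[
\|u^q\|_{L_\kappa(U_{\sigma'})}\le\frac{C}{(\sigma-\sigma')^2}
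\int_{U_\sigma}u^q\,dx\,dt .
\]
\end{prop}
\begin{proof}
Choose $\psi\in C_0^\infty(B_\sigma)$ with $0\le\psi\le1$, $\psi=1$ on
$B_{\sigma'}$ and $|D\psi|\le2/(\sigma-\sigma')$. For $\ve>0$ let
$\Phi(y)=(y+\ve)^q$, $v=(u+\ve)^{q/2}$ and $w=\psi v$. Then
\[
\Phi(u)=v^2,\qquad
\frac{\Phi'(u)^2}{|\Phi''(u)|}=\frac{q}{1-q}\,v^2,\qquad
|\Phi''(u)||Du|^2=\frac{4(1-q)}{q}\,|Dv|^2 .
\]
Since $|Dw|^2\le2\psi^2|Dv|^2+2v^2|D\psi|^2$, inequality
(\ref{energy}) gives
\[
\Da\int_Bw^2\,dx+\frac{C}{(\sigma-\sigma')^2}\int_{B_\sigma}v^2\,dx
\ge c\int_B|Dw|^2\,dx .
\]
Apply Lemma \ref{gain}(ii) with $a=\sigma'\tau$ and $b=\sigma\tau$,
and let $\ve\to0$.
\end{proof}

We now prove (a). The exponents stay fixed, and the truncation level
moves.

\begin{prop}\label{small}
There are $\theta,C_1>0$, depending only on the parameters, such that
for all $u\in S_0(\tau)$
\[
\int_{U_1}\min\{u,1\}\,dx\,dt\le\theta\quad\Longrightarrow\quad
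\|u\|_{L_p(U_\delta)}\le C_1 .
\]
\end{prop}
\begin{proof}
Put $\delta'=(1+\delta)/2$ and, for $j=0,1,\ldots$,
\[
\sigma_j=\delta'+\frac{1-\delta'}{j+1},\qquad
v_j=\min\{u^q,2^j\},\qquad y_j=\int_{U_{\sigma_j}}v_j\,dx\,dt .
\]
The difference $v_{j+1}-v_j$ is at most $2^j$, and it vanishes unless
$v_j=2^j$. Hence
\[
v_{j+1}\le v_j+2^{-j(\kappa-1)}v_j^\kappa .
\]
Integrate this over $U_{\sigma_{j+1}}$. By Lemma \ref{ops}(i),
Proposition \ref{RH} applies to $\min\{u,2^{j/q}\}$, whose $q$-th
power is $v_j$. As $\sigma_j-\sigma_{j+1}\ge(1-\delta')(j+2)^{-2}$, we
get
\begin{equation}\label{rec}
y_{j+1}\le y_j+d_j\,y_j^\kappa,\qquad
d_j=C\,(j+2)^{4\kappa}\,2^{-j(\kappa-1)} .
\end{equation}
Since $\kappa>1$, the sum $d=\sum_jd_j$ is finite, and we can fix
$\omega>0$ with $d\,(2\omega)^\kappa\le\omega$. By H\"older's
inequality $y_0\le|U_1|^{1-q}\theta^q$, and we choose $\theta$ so that
this bound equals $\omega$. If $y_0,\ldots,y_j\le2\omega$, then
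summing (\ref{rec}) gives
$y_{j+1}\le y_0+d\,(2\omega)^\kappa\le2\omega$. So $y_j\le2\omega$ for
all $j$, and monotone convergence yields
$\int_{U_{\delta'}}u^q\,dx\,dt\le2\omega$. Since $q\kappa=p$,
Proposition \ref{RH} with $\sigma'=\delta$ and $\sigma=\delta'$
finishes the proof.
\end{proof}

The next estimate turns information in measure into a pointwise bound.

\begin{prop}\label{DG}
Let $\gamma=\frac12-\frac1{2\kappa}$. Every $u\in S_0(\tau)$ satisfies
\[
\einf_Vu\ge1-C_2\,|U_1\cap\{u<1\}|^\gamma .
\]
\end{prop}
\begin{proof}
Fix $\zeta\in C_0^\infty((0,2\tau)\times B_1)$ with $0\le\zeta\le1$ and
$\zeta=1$ on $V$. For $h\ge0$ put
\[
w=(\zeta-u-h)_+,\qquad \lambda(h)=|U_1\cap\{\zeta-u>h\}| .
\]
Then $0\le w\le\zeta$, so $w\in L_2((0,\tau);\oH^1_2(B))$. We use Lemma
\ref{chain} with
\[
z=u-\zeta,\quad J=ADu,\quad f=-\Da\zeta,\quad
\Phi(y)=-\tfrac12(-y-h)_+^2\ \mbox{ on }I=[-1,\infty).
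\]
Thus $\Phi(z)=-w^2/2$ and $\Phi'(z)=w$. Test functions
$\chi(t)\psi(x)$ with $\psi=1$ on $B_1$ give
\[
\frac12\,\Da\int_Bw^2\,dx\le\int_B\big((ADu|Dw)+w\,\Da\zeta\big)\,dx .
\]
On $\{w>0\}$ we have $Du=D\zeta-Dw$, and the functions $w$, $D\zeta$
and $\Da\zeta=g_{1-\alpha}*\zeta_t$ are bounded. So the last integrand
is at most $-\frac\nu2|Dw|^2+C\,1_{\{w>0\}}$, and Lemma \ref{gain}(i)
shows that $\|w\|_{L_{2\kappa}(U_1)}^2\le C\lambda(h)$. By H\"older's
inequality,
\[
Y(h):=\int_h^\infty\lambda(s)\,ds=\int_{U_1}w\,dx\,dt
\le\|w\|_{L_{2\kappa}(U_1)}\lambda(h)^{1-\frac1{2\kappa}}
\le C\lambda(h)^{1+\gamma}.
\]
The function $Y$ is Lipschitz with $Y'=-\lambda$ a.e. Therefore
$(Y^{\gamma/(1+\gamma)})'\le-c$ a.e.\ on the interval where $Y>0$, and
$Y$ vanishes at
\[
h_0=c^{-1}Y(0)^{\gamma/(1+\gamma)}\le C_2\lambda(0)^\gamma
\le C_2\,|U_1\cap\{u<1\}|^\gamma .
\]
This means that $u\ge\zeta-h_0$ a.e.\ in $U_1$.
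\end{proof}

\subsection{A logarithmic estimate}
By Lemma \ref{ops}(ii), mass that is present before time $\tau$ acts
as a source throughout $(\tau,2\tau)$. We deduce that $u$ is seldom
small there.

\begin{prop}\label{logest}
Let $\theta$ be as in Proposition \ref{small}. Suppose that
$u\in S_0(2\tau)$ and $\int_{U_1}\min\{u,1\}\,dx\,dt\ge\theta$. Then
$\tilde u(t,x)=u(\tau+t,x)$ satisfies
\[
|U_1\cap\{\tilde u<\ve\}|\le\frac{C_3}{\log(1/\ve)},\qquad
0<\ve\le\tfrac14 .
\]
\end{prop}
\begin{proof}
By Lemma \ref{ops}(i) we may replace $u$ by $\min\{u,1\}$. Lemma
\ref{ops}(ii) then shows that $\tilde u\in S_f(\tau)$ for a function
$f$ with
\begin{equation}\label{fbounds}
0\le f\le\tau k(2\tau),\qquad \int_{B_1}f\,dx\ge\theta k(2\tau).
\end{equation}
Put $L=\log(1/\ve)>1$ and, for $y\ge0$,
\[
H(y)=\log\frac{y+1}{y+\ve}=\int_{y+\ve}^{y+1}\frac{ds}{s},\qquad
\Phi(y)=L-H(y).
\]
Then $0\le\Phi\le L$ and, by the Cauchy--Schwarz inequality,
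\[
\Phi'(y)=\frac1{y+\ve}-\frac1{y+1}
=\int_{y+\ve}^{y+1}\frac{ds}{s^2}\ge H(y)^2 .
\]
Also $-\Phi''(y)=(y+\ve)^{-2}-(y+1)^{-2}\ge\Phi'(y)^2$. Let
$v=H(\tilde u)$, and fix $\psi\in C_0^\infty(B)$ with $0\le\psi\le1$
and $\psi=1$ on $B_1$. With $W=\int_B\psi^2\Phi(\tilde u)\,dx$,
inequality (\ref{energy}) yields
\[
\Da W+C\ge G:=\int_{B_1}\Big(\frac\nu2\,|Dv|^2+fv^2\Big)\,dx .
\]
So $g_{1-\alpha}*W+1*(C-G)$ has a nonnegative derivative and vanishes
for $t<0$. It is therefore nonnegative a.e. Since $W\le|B|L$, it
follows that
\begin{equation}\label{Gbound}
\int_0^\tau G\,dt\le C\tau+g_{2-\alpha}(\tau)|B|L\le CL .
\end{equation}

Let $\bar v(t)$ be the mean of $v(t,\cdot)$ over $B_1$. By
(\ref{fbounds}),
\[
\theta k(2\tau)\,\bar v^2\le\int_{B_1}f\bar v^2\,dx
\le2\int_{B_1}fv^2\,dx+2\tau k(2\tau)\int_{B_1}(v-\bar v)^2\,dx .
\]
Together with the Poincar\'e inequality
$\int_{B_1}(v-\bar v)^2dx\le C\int_{B_1}|Dv|^2dx$, this gives
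$\int_{B_1}v^2dx\le CG$ for a.a.\ $t$. Hence
$\int_{U_1}v^2\,dx\,dt\le CL$ by (\ref{Gbound}). Where $\tilde u<\ve$
we have $v\ge H(\ve)\ge L-\log2\ge L/2$, so Chebyshev's inequality
gives the assertion.
\end{proof}

\subsection{The final step}
Let $u$ be as in Theorem \ref{main}. Passing to
$u(r^{2/\alpha}t,x_0+rx)$ preserves the form of (\ref{weak}), the
constants $\nu,\Lambda$ and both sides of (\ref{WH}). So we may assume
$r=1$ and $x_0=0$. For
$0\le\varphi\in C_0^\infty((-\infty,t_0+2\tau)\times B)$,
\[
-\int_0^{t_0+2\tau}\!\!\!\int_B\varphi_t\,(g_{1-\alpha}*u_0)\,dx\,dt
=\int_0^{t_0+2\tau}\!\!\!\int_B\varphi\,g_{1-\alpha}u_0\,dx\,dt\ge0 .
\]
Adding this to (\ref{weak}) shows that $u\in S_0(t_0+2\tau)$. By Lemma
\ref{ops}(ii) we may shift time by $t_0$. It thus suffices to prove
(\ref{WH}) for $u\in S_0(2\tau)$, with $Q_-=U_\delta$ and
$Q_+=(\tau,0)+V$.

Fix $\ve\in(0,\frac14]$ so small that
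$C_2\big(C_3/\log(1/\ve)\big)^\gamma\le\frac12$. Take any
$m>\einf_{Q_+}u$ and put $v=\ve u/(2m)\in S_0(2\tau)$, so that
\begin{equation}\label{norm}
\einf_{Q_+}v<\ve/2 .
\end{equation}
Suppose that $\int_{U_1}\min\{v,1\}\,dx\,dt\ge\theta$. Apply
Proposition \ref{logest} to $v$, and then Proposition \ref{DG} to
$v(\tau+\cdot,\cdot)/\ve\in S_0(\tau)$. By the choice of $\ve$ we get
$v\ge\ve/2$ a.e.\ in $Q_+$, contradicting (\ref{norm}). Hence
$\int_{U_1}\min\{v,1\}\,dx\,dt<\theta$, and Proposition \ref{small}
gives $\|v\|_{L_p(Q_-)}\le C_1$. In other words,
\[
\|u\|_{L_p(Q_-)}\le\frac{2C_1}{\ve}\,m .
\]
Letting $m$ decrease to $\einf_{Q_+}u$ proves Theorem \ref{main}.
\hfill$\square$

\end{document}
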